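\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lp}{L^{\dagger}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fp}{\mathcal{F}}

\title{A short proof that resistance-regular graphs\\ need not be regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected graph is called resistance-regular when its matrix of effective resistances has equal row sums. Khan and Haidar recently showed that such a graph can have unequal degrees, settling a problem of Zhou, Wang and Bu. For each even $p\ge4$ they found an example of order $4p$ and determined its Laplacian spectrum and all its resistances. We give a short, self-contained proof of this entire theorem. Folding the graph along a reflection splits its Laplacian into two blocks. One is a rank-one perturbation of the Laplacian of a complete graph, and the other is inverted by inverting a single $2\times2$ matrix. Every assertion of the theorem can be read from these two blocks. The same fold also handles the second family of Khan and Haidar, in which the degrees differ by about $\sqrt n/2$ on $n$ vertices.
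\end{abstract}

\section{Introduction}\label{sec:intro}

Place a resistor of one ohm on each edge of a connected graph $G$, and let $r_{uv}$ be the resistance measured between the vertices $u$ and $v$. These numbers form the resistance distance of Klein and Randi\'c \cite{KR}; see \cite{Bapat} for an introduction. The sum $R_v=\sum_u r_{uv}$ is the \emph{resistance degree} of $v$, and $G$ is \emph{resistance-regular} if all its resistance degrees agree. Zhou, Wang and Bu \cite[Problem~2]{ZWB} asked whether the ordinary degrees must then agree as well. Their problem is also of interest in discrete geometry, because these are the graphs of constant resistance curvature \cite{DL,DOS}.

Khan and Haidar \cite[Theorem~2]{KH} showed that the answer is no. The purpose of this paper is to give a simpler proof of their theorem, which we state with the eigenvalues and resistances written out.

\begin{introtheorem}[Khan and Haidar]\label{thm:existence}
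Let $p\ge4$ be even and put $\theta=p/(p-1)$. There is a connected graph $\Fp(p)$ of order $4p$, half of whose vertices have degree $2p-1$ and half degree $2p-2$, with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item It is resistance-regular, and each diagonal entry of its Laplacian pseudoinverse equals
\[
\frac{4p^2-3p-2}{8p^2(p-2)}.
\]
\item It has exactly five distinct nonzero Laplacian eigenvalues, namely
\[
p,\qquad 2p-2,\qquad 2p,\qquad \rho_\pm=\tfrac12\bigl(3p-2\pm\sqrt{5p^2-4p+4}\bigr).
\]
\item The resistances between distinct vertices take exactly nine values, namely
\[
\frac1p+\frac{k}{2p^2}\quad(k=0,\,1,\,\theta,\,2+\theta)
\qquad\text{and}\qquad
\frac1{p-2}+\frac{k}{2p^2}\quad(k=-\theta,\,0,\,2-\theta,\,1,\,2).
\]
\end{enumerate}
\end{introtheorem}

The proof in \cite{KH} has three stages. It derives a character-sum formula for the diagonal of the Laplacian pseudoinverse of a bi-Cayley graph. It then realises $\Fp(p)$ as such a graph and evaluates the sums on five classes of characters. Lastly, it obtains the resistances by solving two linear systems, in five and in eight unknowns, whose coefficients depend on $p$ \cite[Lemmas~4.2, 4.4 and~4.5]{KH}. A second computation, with five invariant subspaces, gives the spectrum and the diagonal but not the resistances \cite[Appendix~A]{KH}. We know of no proof outside that paper.

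We replace all three stages by one observation. When $\Fp(p)$ is folded along a reflection, the even block of its Laplacian is $2pI-J-ss^\top$, where $J$ is the all-ones matrix and $s$ is a vector with entries $0,\pm1$ and sum zero. In the odd block, all edges between vertices of the smaller degree cancel. Both blocks can therefore be inverted at sight, and we obtain the whole pseudoinverse at once. Its diagonal is constant because one block adds the same amount at the vertices of one degree as the other block adds at the vertices of the other degree.

The same observation gives a short proof of \cite[Theorem~3(i)]{KH}. That result was originally deduced from a general theory of blow-ups and two linear systems in six unknowns \cite[Lemma~5.2, Proposition~5.3 and Lemma~6.1]{KH}.

\begin{introtheorem}[Khan and Haidar]\label{thm:far}
If $t\ge2$ is an integer and $n=4t^2+2t$, then some resistance-regular graph of order $n$ has degree set $\{2t^2,\,2t^2+t-1\}$. The difference of its degrees is $(\sqrt{4n+1}-5)/4$.
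\end{introtheorem}

Both families of graphs are due to Khan and Haidar. The reflection of $\Fp(p)$ belongs to the group that they use, and the matrix $M$ below is, up to ordering, one of their character blocks. Folding is classical: it appears in Bartlett's bisection theorem for symmetric circuits \cite{Bartlett} and in the theory of centrosymmetric matrices \cite{CB}. It has been applied to resistance sums by Yang and Zhang \cite{YZ}, and by Pan and Li \cite{PL}, in whose graphs crossed edges cancel in the odd block as they do here. Our contribution is the resulting closed form of the pseudoinverse and the proofs that it gives. The other results of \cite{KH}, such as its necessary conditions, its degree bounds and its examples with more than two degrees, are neither used nor reproved.

Section~\ref{sec:prelim} fixes notation and describes the fold. Theorem~\ref{thm:existence} is proved in Section~\ref{sec:existence}, and Theorem~\ref{thm:far}, independently, in Section~\ref{sec:far}. Section~\ref{sec:consequences} contains a consequence and two open problems.

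\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. We write $I$ for an identity matrix, $J$ for an all-ones matrix and $\one$ for an all-ones vector, with sizes determined by the context. The pseudoinverse $B^\dagger$ of a real symmetric matrix $B$ is obtained by keeping its eigenspaces and inverting its nonzero eigenvalues.

Let $G$ be a connected graph of order $n$ with Laplacian $L$. Thus $L_{vv}$ is the degree $d_v$, and for $u\ne v$ the entry $L_{uv}$ is $-1$ on edges and $0$ on non-edges. The only fact about resistances that we need is the standard formula \cite{KR,Bapat}
\begin{equation}\label{eq:resistance}
r_{uv}=\Lp_{uu}+\Lp_{vv}-2\Lp_{uv}.
\end{equation}
As $\Lp\one=0$, it gives $R_v=n\Lp_{vv}+\tr\Lp$. So $G$ is resistance-regular exactly when $\Lp$ has constant diagonal, as noted in \cite{ZWB}.

Suppose that the vertex set is the disjoint union of a set $U$ and a copy $U'=\{v':v\in U\}$, and that exchanging every $v$ with $v'$ is an automorphism. The \emph{even block} $L_+$ and the \emph{odd block} $L_-$ are then the symmetric matrices with entries
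\[
(L_\pm)_{uv}=L_{uv}\pm L_{uv'}\qquad(u,v\in U).
\]

\begin{lemma}[folding]\label{lem:fold}
The eigenvalues of $L$ are those of $L_+$ together with those of $L_-$. For $u,v\in U$,
\[
\Lp_{uv}=\Lp_{u'v'}=\tfrac12\bigl(\Lp_++\Lp_-\bigr)_{uv},\qquad
\Lp_{uv'}=\Lp_{u'v}=\tfrac12\bigl(\Lp_+-\Lp_-\bigr)_{uv}.
\]
\end{lemma}

\begin{proof}
The matrix $O=\frac1{\sqrt2}\bigl(\begin{smallmatrix}I&I\\I&-I\end{smallmatrix}\bigr)$ is symmetric and orthogonal, and $L=O(L_+\oplus L_-)O$. Hence $\Lp=O(\Lp_+\oplus\Lp_-)O$.
\end{proof}

\section{Existence: folding the Khan--Haidar graphs}\label{sec:existence}

Throughout this section, $p\ge4$ is even and $\theta=p/(p-1)$.

\subsection{The family \texorpdfstring{$\Fp(p)$}{F(p)}}

\begin{definition}\label{def:family}
Let $U$ be the disjoint union of two $p$-element sets $Q$ and $X$, and divide $X$ into equal halves $X_+$ and $X_-$. The graph $\Fp(p)$ on $U\cup U'$ has the following edges, for distinct $u,v\in U$:
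\begin{enumerate}[label=(E\arabic*),leftmargin=3em]
\item $uv$ and $u'v'$, if at least one of $u,v$ lies in $Q$;
\item $uv$, $u'v'$, $uv'$ and $u'v$, if $u$ and $v$ lie in the same half of $X$.
\end{enumerate}
\end{definition}

This is the graph of \cite[Definition~4.3]{KH}, where $Q,Q',X,X'$ are called $Q_0,Q_1,X_0,X_1$. The degree is $2p-1$ on $Q\cup Q'$ and $p+2(p/2-1)=2p-2$ on $X\cup X'$. The edges (E1) connect each of $U$ and $U'$, and edges (E2) exist because $p\ge4$, so the graph is connected.

Let $s\in\R^U$ be $0$ on $Q$ and $\pm1$ on $X_\pm$. With blocks indexed by $Q$ and $X$, put
\[
S=ss^\top,\qquad T=\begin{pmatrix}J&0\\0&\theta(I-J)\end{pmatrix}.
\]
The diagonal of $S$ is the indicator of $X$, and the diagonal of $T$ is the indicator of $Q$.

\begin{lemma}\label{lem:blocks}
For $\Fp(p)$, the eigenvalues of $L_+$ are $0,p,2p$, those of $L_-$ are $2p-2,2p,\rho_\pm$, and
\[
\Lp_+=\frac{I}{2p}-\frac{J}{4p^2}+\frac{S}{2p^2},\qquad
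\Lp_-=\frac{I}{2p}+\frac{J}{p(p-2)}+\frac{T}{2p^2}.
\]
\end{lemma}

\begin{proof}
For $u\ne v$, the entry $(L_+)_{uv}$ is $-1$ in case (E1), $-2$ in case (E2) and $0$ otherwise, so it always equals $-1-s_us_v$. Also $(L_+)_{vv}=d_v=2p-1-s_v^2$. Therefore
\[
L_+=2pI-\one\one^\top-ss^\top.
\]
The vectors $\one$ and $s$ are orthogonal, with squared lengths $2p$ and $p$. So $L_+$ acts as $0$ on $\one$, as $p$ on $s$ and as $2p$ on $\{\one,s\}^\perp$. The matrix claimed for $\Lp_+$ acts there as $0$, $1/p$ and $1/(2p)$, as required.

In $L_-$ the edges (E2) cancel. Let $P=J/p$ be the projection onto the constant vectors of $\R^p$. In Kronecker product notation,
\[
L_-=\begin{pmatrix}2pI-J&-J\\-J&(2p-2)I\end{pmatrix}
=\begin{pmatrix}2p&0\\0&2p-2\end{pmatrix}\otimes(I-P)+M\otimes P,
\]
where
\[
M=\begin{pmatrix}p&-p\\-p&2p-2\end{pmatrix},\qquad
M^{-1}=\frac1p\begin{pmatrix}1&0\\0&0\end{pmatrix}+\frac1{p-2}\begin{pmatrix}1&1\\1&1\end{pmatrix}.
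\]
Since $P$ and $I-P$ are complementary projections, the eigenvalues of $L_-$ are $2p$, $2p-2$ and the eigenvalues $\rho_\pm$ of $M$. For the same reason, we invert $L_-$ by inverting its two $2\times2$ coefficients:
\[
L_-^{-1}=\begin{pmatrix}(I+P)/(2p)&0\\0&(I-P)/(2p-2)\end{pmatrix}+\frac{J}{p(p-2)}.
\]
The lower right block of the first summand has entries $1/(2p)$ on the diagonal and $-\theta/(2p^2)$ elsewhere. That summand is therefore $I/(2p)+T/(2p^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:existence}}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Connectivity and the degrees were checked after Definition~\ref{def:family}. By Lemmas~\ref{lem:fold} and~\ref{lem:blocks}, for all $u,v\in U$,
\begin{equation}\label{eq:entries}
\begin{aligned}
2\Lp_{uv}=2\Lp_{u'v'}&=-\frac1{4p^2}+\frac1{p(p-2)}+\frac{S_{uv}+T_{uv}}{2p^2}+\frac{I_{uv}}p,\\
2\Lp_{uv'}=2\Lp_{u'v}&=-\frac1{4p^2}-\frac1{p(p-2)}+\frac{S_{uv}-T_{uv}}{2p^2}.
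\end{aligned}
\end{equation}

(i) We have $S_{vv}+T_{vv}=1$ for every $v\in U$. So every diagonal entry of $\Lp$ equals
\[
\frac12\Bigl(\frac1{4p^2}+\frac1{p(p-2)}+\frac1p\Bigr)=\frac{4p^2-3p-2}{8p^2(p-2)},
\]
and $\Fp(p)$ is resistance-regular.

(ii) The two lemmas give the list of eigenvalues. The characteristic polynomial of $M$ is $(z-p)(z-2p+2)-p^2$, which is positive at $0$ and negative at $p$ and $2p$. Hence
\[
0<\rho_-<p<2p-2<2p<\rho_+.
\]

(iii) Substitute \eqref{eq:entries} into \eqref{eq:resistance}. Since $\frac1p+\frac2{p(p-2)}=\frac1{p-2}$, we get
\[
r_{uv}=r_{u'v'}=\frac1p+\frac{1-S_{uv}-T_{uv}}{2p^2}\quad(u\ne v),\qquad
r_{uv'}=\frac1{p-2}+\frac{1-S_{uv}+T_{uv}}{2p^2}.
\]
The numerators are read from the definitions of $S$ and $T$:
\begin{center}
\begin{tabular}{@{}lcccc@{}}
\toprule
position of $u,v$ & $S_{uv}$ & $T_{uv}$ & $1-S_{uv}-T_{uv}$ & $1-S_{uv}+T_{uv}$\\
\midrule
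both in $Q$ & $0$ & $1$ & $0$ & $2$\\
one in $Q$, one in $X$ & $0$ & $0$ & $1$ & $1$\\
distinct, in the same half of $X$ & $1$ & $-\theta$ & $\theta$ & $-\theta$\\
in different halves of $X$ & $-1$ & $-\theta$ & $2+\theta$ & $2-\theta$\\
$u=v\in X$ & $1$ & $0$ & not used & $0$\\
\bottomrule
\end{tabular}
\end{center}
Every position occurs, so the resistances are precisely the listed values. Within each list they are distinct, because $1<\theta<2$. The first list lies entirely below the second, because
\[
2p^2\Bigl(\frac1{p-2}-\frac1p\Bigr)=\frac{4p}{p-2}>4\theta>2+2\theta.\qedhere
\]
\end{proof}

\begin{example}[sixteen vertices]
For $p=4$ the two lists are $\frac14,\frac9{32},\frac7{24},\frac{17}{48}$ and $\frac{11}{24},\frac12,\frac{25}{48},\frac{17}{32},\frac9{16}$, in agreement with \cite[Example~4.7]{KH}. At a vertex $q\in Q$, of degree $7$, and a vertex $x\in X$, of degree $6$, we find
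\begin{align*}
R_q&=3\cdot\tfrac14+4\bigl(\tfrac9{32}+\tfrac{17}{32}+\tfrac9{16}\bigr)=\tfrac{25}4,\\
R_x&=4\bigl(\tfrac9{32}+\tfrac{17}{32}\bigr)+\bigl(\tfrac7{24}+\tfrac{11}{24}\bigr)+2\bigl(\tfrac{17}{48}+\tfrac{25}{48}\bigr)+\tfrac12=\tfrac{25}4.
\end{align*}
\end{example}

\section{Large differences of degrees}\label{sec:far}

\subsection{Folding the blown-up hexagon}

Keep the notation $U,Q,X,X_\pm,s$, but now let $|Q|=a\ge1$ and $|X|=b\ge2$, with $b$ even, and put $N=a+b$. Arrange the sets
\[
Q,\quad X_+,\quad X_+',\quad Q',\quad X_-',\quad X_-
\]
in this cyclic order, and insert all edges between consecutive sets. Make each of $X_\pm$ and $X_\pm'$ a clique, and leave $Q$ and $Q'$ independent. The result is the connected graph $C_6(a,b/2)$ of \cite[Section~6.1]{KH}. It has $2N$ vertices, with degree $b$ on $Q\cup Q'$ and degree $N-1$ on $X\cup X'$.

\begin{lemma}\label{lem:hexagon}
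The graph $C_6(a,b/2)$ is resistance-regular exactly when $b=2a^2$.
\end{lemma}

\begin{proof}
Let $\Pi=(I-J/a)\oplus0$ be the orthogonal projection of $\R^U$ onto the vectors that are supported on $Q$ and have sum zero. Comparing entries, and noting that $xx'$ is now an edge for each $x\in X$, we find
\[
L_+=NI-\one\one^\top-ss^\top-a\Pi,\qquad
L_-=\begin{pmatrix}bI&-J\\-J&NI\end{pmatrix}.
\]
We claim that
\[
\Lp_+=\frac1N\Bigl(I-\frac JN+\frac{ss^\top}a+\frac ab\,\Pi\Bigr),\qquad
L_-^{-1}=\begin{pmatrix}I/b&0\\0&(I-J/b)/N\end{pmatrix}+\frac J{b^2}.
\]
The vectors $\one$ and $s$ and the range of $\Pi$ are mutually orthogonal. On them $L_+$ acts as $0$, $a$ and $b$, and on their orthogonal complement it acts as $N$. This gives the first formula. For the second, multiplying the two summands on the left by $L_-$ gives $\bigl(\begin{smallmatrix}I&0\\-J/b&I-J/b\end{smallmatrix}\bigr)$ and $\bigl(\begin{smallmatrix}0&0\\J/b&J/b\end{smallmatrix}\bigr)$, which add up to $I$.

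For all $q\in Q$ and $x\in X$, Lemma~\ref{lem:fold} now yields
\[
2N\bigl(\Lp_{qq}-\Lp_{xx}\bigr)
=\Bigl(\frac{a-1}b-\frac1a\Bigr)+\Bigl(\frac Nb-1+\frac1b\Bigr)
=\frac{2a}b-\frac1a.
\]
Since $\Lp_{v'v'}=\Lp_{vv}$, the diagonal of $\Lp$ is constant exactly when $b=2a^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:far}}

\begin{proof}[Proof of Theorem~\ref{thm:far}]
Take $a=t$ and $b=2t^2$ in Lemma~\ref{lem:hexagon}. The order is $n=4t^2+2t$, and the degrees are $2t^2$ and $2t^2+t-1$. As $\sqrt{4n+1}=4t+1$, their difference $t-1$ has the stated form.
\end{proof}

\section{Consequences and open problems}\label{sec:consequences}

The proof of Theorem~\ref{thm:existence}(iii) shows that every resistance within $U$ or within $U'$ is smaller than every resistance between the two sets. A single threshold on the resistances of $\Fp(p)$ therefore recovers the two sides of the fold.

\paragraph{Open questions.}
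Our argument does not settle the following two problems from \cite{KH}.
\begin{enumerate}[leftmargin=2em,itemsep=2pt]
\item \emph{Order.} Does any non-regular resistance-regular graph have fewer vertices than $\Fp(4)$?
\item \emph{Degrees.} Can the difference between the largest and smallest degrees of a resistance-regular graph of order $n$ grow faster than $\sqrt n$?
\end{enumerate}

\end{document}
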